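\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tb}{\mathbb{T}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\mf}{\mathfrak{m}}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Cyclic Retractions of the Cartan-Weil Complex by Gauge Fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zernik's theorem that the Cartan-Weil complex of a closed non-orientable manifold with a torus action and even cohomology has a cyclic unital retraction to its cohomology.

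The homotopy is defined by one gauge condition: it sends $x$ to the unique coexact form $u$ for which $x-Du$ is coclosed. The side conditions and cyclic symmetry are read off from this condition, and nothing needs to be known in advance about equivariant cohomology.

The only input is the classical Hodge decomposition. An appendix shows that the Poincar\'e lemma and the Mayer-Vietoris sequence can be used in its place.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the existence theorem behind minimal models of equivariant cyclic $A_\infty$ algebras. We first recall where the theorem comes from, and then describe the argument.

Fukaya \cite{Fukaya} showed that holomorphic discs with boundary on a relatively spin Lagrangian $L$ deform the De Rham algebra of $L$ to a cyclic $A_\infty$ algebra. To move this structure to cohomology one needs a retraction of the De Rham complex which respects the integration pairing, and Hodge theory provides one. Zernik \cite{Z} developed the corresponding algebra for non-orientable $L$ with an action of a torus $\tb$, having in mind $\rr\pp^{2m}\subset\cc\pp^{2m}$. The De Rham complex is then replaced by the Cartan-Weil complex, with differential $D=d-\iota$. Theorem 53 of \cite{Z} says that this complex still has a cyclic unital retraction, provided $L$ has even cohomology.

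The proof in \cite{Z} constructs an integral kernel on the blow up of $L\times L$ along the diagonal. A spectral sequence gives freeness of equivariant cohomology and a K\"unneth formula. An induction on the Gysin sequence gives an equivariant angular form, and from it a Thom form and equivariant Poincar\'e duality. The kernel is assembled from these, and the operator it defines is then corrected to obtain the side conditions.

None of these steps is needed here. In Section \ref{sec:complex} we recall the definitions and three properties of the ordinary codifferential $\delta$. In Section \ref{sec:retraction} we prove the theorem, stated below as Theorem \ref{thm:main}. The operator $\delta d$ is invertible on coexact forms. So is $\delta D$, since the difference lowers form degree. Up to sign, the homotopy is
\[
K=(\delta D)^{-1}\delta ,
\]
and each required identity follows in a line or two. Freeness of equivariant cohomology and perfectness of its pairing come out as consequences, see Corollary \ref{cor:free}.

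The closest earlier work is by Allday and Puppe \cite{AP}, see also \cite{A}. They invert $1-d^{*}G\iota$ and $1-\iota d^{*}G$, where $G$ is Green's operator, and conjugate $D$ to obtain the minimal Hirsch-Brown model. They do not consider the pairing or the side conditions. Our Lemma \ref{lem:gauge} is the invertibility of their first operator, restricted to coexact forms. Chuang and Lazarev \cite[\S2]{CL} note that a retraction is encoded by a single operator with $K^{2}=0$ and $KDK=K$ (the splitting homotopies of \cite{BL}). The computation (\ref{eq:symmetry}), which gets symmetry from isotropy, is taken from their Proposition 2.5. Expanding $K$ as a geometric series shows that it is the operator which the perturbation lemma \cite{G} would produce from $d^{*}G$, so the theorem could also be pieced together from these sources. The simplification lies in defining $K$ by the gauge condition. There is then no perturbation lemma to prove or quote, no series to manipulate, and no transferred differential to compute.

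The appendix is not needed for the proof. It constructs a substitute for $\delta$ by elementary means, so the theorem does not depend on elliptic theory either.

\subsection{Some conventions}

We follow the signs and gradings of \cite{Z}. Modules are graded by $\zz\oplus\zz/2\zz$. The first component of the degree of $x$ is written $\cd x$, and \emph{even} and \emph{odd} refer to it. The second component records the local system. Elements are homogeneous whenever their degree appears in a formula. We write $1$ for identity maps, and we drop the subscript $(1,\mathbf 0)$ which the maps of a retraction carry in \cite{Z}.

\section{\label{sec:complex}The Cartan-Weil complex}

\subsection{Basic definitions}

Let $L$ be a closed $n$-manifold with a smooth action of $\tb=\rr^{n'}/\zz^{n'}$, generated by vector fields $\xi_{1},\dots,\xi_{n'}$. Let $Or(TL)$ be the complex orientation local system, and set
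\[
\Omega=\bigoplus_{a,b}\Omega^{a,b},\qquad \Omega^{a,b}=\Omega^{a}\big(L;Or(TL)^{\otimes b}\big),\quad b\in\zz/2\zz .
\]
We write $H(L)=H(\Omega,d)$, and say that $L$ has \emph{even cohomology} if $H(L)$ vanishes in odd degrees, for both values of $b$.

Let $R=\cc[\alpha_{1},\dots,\alpha_{n'}]$, with $\deg\alpha_{j}=(2,0)$. The \emph{Cartan-Weil complex} is
\[
C=R\otimes\Omega^{\tb},\qquad D=d-\iota,\qquad \iota=\sum_{j}\alpha_{j}\iota_{\xi_{j}},
\]
and we denote its cohomology by $HC$. Besides its total degree, $C$ is graded by \emph{form degree}, which lies between $0$ and $n$.

Extend integration on $\Omega^{n,1}$ by zero to $\Omega$, and $R$-linearly to $C$. The image of $\iota$ has no component of form degree $n$, so Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int Dx\wedge y=(-1)^{\cd x+1}\int x\wedge Dy .
\end{equation}
The signed differential and the pairing are
\[
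D'x=(-1)^{\cd x}Dx,\qquad \langle x,y\rangle=(-1)^{\cd x\,(\cd y+1)}\int x\wedge y .
\]

\begin{defn}\label{def:retraction}
(\cite[Definitions 23 and 26]{Z}.) A \emph{retraction} of $(C,D)$ to $HC$ consists of $R$-linear maps $\Pi:C\to HC$ and $I:HC\to C$ of degree $(0,0)$, and $h:C\to C$ of degree $(-1,0)$, satisfying
\begin{equation}\label{eq:retraction}
\Pi D'=0,\qquad D'I=0,\qquad \Pi I=1,\qquad D'h+hD'=I\Pi-1,
\end{equation}
and the \emph{side conditions}
\begin{equation}\label{eq:side}
h^{2}=0,\qquad \Pi h=0,\qquad hI=0 .
\end{equation}
It is \emph{unital} if $h$ kills the constant function $\mathbf e=1$, and \emph{cyclic} if
\begin{equation}\label{eq:cyclic}
\langle hx,y\rangle+(-1)^{\cd x}\langle x,hy\rangle=0\qquad\text{for all }x,y\in C .
\end{equation}
\end{defn}

\subsection{Codifferentials}

The following definition isolates what we use from Hodge theory. It does not involve $D$ or $R$.

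\begin{defn}\label{def:codifferential}
A \emph{codifferential} is a linear map $\delta:\Omega\to\Omega$ of degree $(-1,0)$ which commutes with $\tb$ and satisfies

(a) $\delta^{2}=0$ and $\int\delta x\wedge y=\pm\int x\wedge\delta y$, with a sign depending only on degrees;

(b) $\Omega=\hh\oplus d\Omega\oplus\delta\Omega$, where $\hh=\ker d\cap\ker\delta$.
\end{defn}

\begin{example}\label{exa:hodge}
Choose a $\tb$-invariant metric on $L$ and let $\delta=d^{*}=\pm{*}d{*}$. Property (a) follows from Stokes' theorem and $\int{*x}\wedge y=\pm\int x\wedge{*y}$. Property (b) is the Hodge decomposition theorem for closed oriented Riemannian manifolds \cite[6.3 and 6.8]{W}, applied to the orientation double cover of $L$. Indeed, $\Omega^{\bullet,0}$ and $\Omega^{\bullet,1}$ are the two eigenspaces of the deck involution on the complex forms of this cover. The involution and $\tb$ act by isometries, so they commute with $d^{*}$.
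\end{example}

Fix a codifferential, and extend it $R$-linearly to $C$. The modules of \emph{coexact} and \emph{coclosed} elements are
\[
O=\delta C\quad\subset\quad Z=\ker(\delta:C\to C).
\]

\begin{lem}\label{lem:hodge}
\textup{(i)} $\delta d$ restricts to an automorphism of $O$.

\textup{(ii)} $\int u\wedge z=\int z\wedge u=0$ for $u\in O$ and $z\in Z$.

\textup{(iii)} $Z=(R\otimes\hh)\oplus O$ and $\hh\simeq H(L)$. In particular, if $L$ has even cohomology then every odd element of $Z$ lies in $O$.
\end{lem}

\begin{proof}
Part (ii) is immediate from (a). By (b), on $\Omega$ we have $\ker d=\hh\oplus d\Omega$ and $\ker\delta=\hh\oplus\delta\Omega$. So $\hh\simeq H(L)$, and the maps $d:\delta\Omega\to d\Omega$ and $\delta:d\Omega\to\delta\Omega$ are bijective. All of this is $\tb$-equivariant. Hence $\delta d$ is an automorphism of $(\delta\Omega)^{\tb}$, which therefore equals $\delta(\Omega^{\tb})$. Being connected, $\tb$ acts trivially on $H(L)\simeq\hh$. Tensoring with $R$, which is even, gives (i) and (iii).
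\end{proof}

\section{\label{sec:retraction}The equivariant retraction}

\subsection{Statement and proof}

In this subsection we prove Theorem 53 of \cite{Z}.

\begin{thm}\label{thm:main}
If the closed $\tb$-manifold $L$ has even cohomology, then $(C,D)$ has a cyclic unital retraction to $HC$.
\end{thm}

\begin{rem}
In \cite{Z} the theorem is stated for non-orientable $L$. We will not use this assumption. For oriented $L$ one may also work with ordinary forms alone, taking $\delta=d^{*}$.
\end{rem}

\begin{lem}\label{lem:gauge}
$\delta D$ restricts to an automorphism of $O$.
\end{lem}

\begin{proof}
On $O$ we have $\delta D=\delta d\,(1-N)$, where $N=(\delta d|_{O})^{-1}\delta\iota$ maps $O$ to itself. Since $N$ lowers form degree by two, it is nilpotent.
\end{proof}

We can therefore define an $R$-linear map of degree $(-1,0)$,
\[
K=(\delta D|_{O})^{-1}\delta:\;C\longrightarrow O .
\]
Directly from this formula,
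\begin{equation}\label{eq:K}
K|_{Z}=0,\qquad KD|_{O}=1,\qquad x-DKx\in Z\quad\text{for all }x\in C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $KC\subset O\subset Z$, Eq (\ref{eq:K}) gives $K^{2}=0$ and $KDK=K$. So the chain map
\[
P=1-DK-KD
\]
satisfies $KP=PK=0$, and then $P^{2}=P-DPK-PKD=P$.

Let $x$ be odd. Then $u=x-DKx$ is an odd element of $Z$, so it lies in $O$ by Lemma \ref{lem:hodge}(iii). Hence $u=KDu=KDx$, which says that $Px=0$. A chain map which vanishes in odd degrees satisfies
\begin{equation}\label{eq:DP}
DP=PD=0 .
\end{equation}
Thus the following maps are well defined, where $z$ denotes a $D$-closed element:
\[
\Pi x=[Px],\qquad I[z]=Pz,\qquad hx=(-1)^{\cd x}Kx .
\]

We check Definition \ref{def:retraction}. The first two identities in (\ref{eq:retraction}) follow from (\ref{eq:DP}). Next, $\Pi I[z]=[Pz]=[z-DKz]=[z]$ and
\[
D'h+hD'=-DK-KD=P-1=I\Pi-1 .
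\]
The side conditions (\ref{eq:side}) follow from $K^{2}=PK=KP=0$. We have $h\mathbf e=0$ because $C$ vanishes in negative degrees.

It remains to prove (\ref{eq:cyclic}). Let $a=\cd x$ and $b=\cd y$. The elements $Kx,Ky$ lie in $O$, while $y-DKy$ and $x-DKx$ lie in $Z$. By Lemma \ref{lem:hodge}(ii) and Eq (\ref{eq:stokes}),
\begin{equation}\label{eq:symmetry}
\int Kx\wedge y=\int Kx\wedge DKy=(-1)^{a}\int DKx\wedge Ky=(-1)^{a}\int x\wedge Ky .
\end{equation}
Therefore
\[
\langle hx,y\rangle=(-1)^{(a-1)(b+1)}\int x\wedge Ky,\qquad
(-1)^{a}\langle x,hy\rangle=(-1)^{ab+a+b}\int x\wedge Ky ,
\]
and these two signs are opposite.
\end{proof}

\subsection{Consequences and remarks}

The next statement is an ingredient of the original proof, see \cite[Lemma 47 and Corollary 48]{Z}. Here it follows from the construction.

\begin{cor}\label{cor:free}
If $L$ has even cohomology, then $\eta\mapsto[P\eta]$ is an isomorphism $R\otimes\hh\to HC$ which preserves the pairing. So $HC$ is free over $R$, and its pairing is perfect.
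\end{cor}

\begin{proof}
By (\ref{eq:K}), $P$ maps $C$ into $Z$, kills $O$, and satisfies $Pz=z-KDz\in z+O$ for $z\in Z$. As $P^{2}=P$, it restricts to an isomorphism from the complement $R\otimes\hh$ of $O$ in $Z$ onto $PC=I(HC)$. This preserves the pairing by Lemma \ref{lem:hodge}(ii). The pairing on $\hh\simeq H(L)$ is perfect by ordinary Poincar\'e duality.
\end{proof}

\begin{rem}
Even cohomology was used only to obtain (\ref{eq:DP}). Let $\mf=(\alpha_{1},\dots,\alpha_{n'})$. For any closed $\tb$-manifold, a cyclic unital retraction exists if and only if reduction mod $\mf$ maps $HC$ onto $H(L)$; compare \cite[Corollary 3.11]{AP}.

Suppose this map is onto. Mod $\mf$, the idempotent $P$ is the projection of $\Omega^{\tb}$ onto $\hh$. So the $D$-closed elements $Pz$, for $Dz=0$, span $PC/\mf PC=\hh$. By the graded Nakayama lemma they generate $PC$, which gives (\ref{eq:DP}). Conversely, given any retraction and any $\eta\in\hh$, the $D$-closed element $I\Pi\eta=\eta+D'h\eta+hD'\eta$ reduces to $\eta$ plus an exact form.
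\end{rem}

\begin{rem}
The construction in \cite{Z} also represents the homotopy by a smooth form on the blow up of $L\times L$, and such a form is used in \cite{Z2}. This is not part of the statement of the theorem, and we make no such claim for $K$.
\end{rem}

\section{Appendix. A codifferential without elliptic theory}

In this appendix we give an alternative to Example \ref{exa:hodge}. The method is the Mayer-Vietoris induction of Bott and Tu \cite[\S5]{BT}, carried out for operators that have a transpose.

\subsection{Parametrices}

For open $U\subset L$, let $E(U)$ denote the complex-valued forms on $U$, and $E'(U)$ the compactly supported $Or(TL)$-valued forms. Integration pairs these spaces non-degenerately. Call a linear map $f:E(U)\to E(V)$ \emph{transposable} if there is a map $f^{t}:E'(V)\to E'(U)$ with $\int fx\wedge y=\int x\wedge f^{t}y$. We use the same word for maps between finite direct sums of such spaces. Sums and compositions of transposable maps are transposable, and so are $d$ and restriction maps.

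Write $f\equiv g$ if $f-g$ has finite rank. A \emph{parametrix} on $U$ is a transposable map $k:E(U)\to E(U)$ of degree $-1$ with $dk+kd\equiv1$.

\begin{lem}\label{lem:parametrix}
There is a parametrix on $L$.
\end{lem}

\begin{proof}
First let $U\simeq\rr^{n}$. Fix $\rho\in C_{c}^{\infty}(\rr)$ with integral $1$. Let $t$ be the $j$-th coordinate, write a form as $x=u+dt\wedge v$ with $u,v$ free of $dt$, and set
\[
k_{j}x=\int_{\rr}\rho(s)\Big(\int_{s}^{t}v\Big)ds,\qquad p_{j}x=\int_{\rr}\rho(s)\,u|_{t=s}\,ds .
\]
The usual homotopy formula, averaged over $s$, reads $dk_{j}+k_{j}d=1-p_{j}$. Up to sign, the transposes of $k_{j}$ and $p_{j}$ act on coefficient functions by
\[
w\mapsto\int_{t}^{\infty}\Big(w-\rho\int_{\rr}w\Big),\qquad w\mapsto\rho\int_{\rr}w ,
\]
with all integrals in the $j$-th variable. Both preserve compact support. Since $p_{1}\cdots p_{n}$ has rank one, $\sum_{j}p_{1}\cdots p_{j-1}k_{j}$ is a parametrix.

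Next suppose that $U$, $V$ and $U\cap V$ have parametrices. Consider
\[
0\to E(U\cup V)\xrightarrow{\;i\;}E(U)\oplus E(V)\xrightarrow{\;q\;}E(U\cap V)\to0 ,
\]
where $i$ is restriction and $q(x,y)=x-y$. Let $k'$ and $k''$ be the parametrices of the middle and right terms. A partition of unity $\rho_{U},\rho_{V}$ on $U\cup V$ gives transposable maps $r(x,y)=\rho_{U}x+\rho_{V}y$ and $sz=(\rho_{V}z,-\rho_{U}z)$, with
\[
ri=1,\qquad qs=1,\qquad ir+sq=1 .
\]
The chain map $e=1-(dsk''+sk''d)q$ satisfies $ei=i$ and $qe\equiv0$. So $ire\equiv e$, and hence $dre=rdire\equiv red$. It follows that $k=rek'i$ is a parametrix on $U\cup V$, because
\[
dk+kd\equiv re(dk'+k'd)i\equiv rei=1 .
\]

Finally, $L$ has a finite open cover all of whose non-empty intersections are diffeomorphic to $\rr^{n}$ \cite[Theorem 5.1]{BT}. If an open set has such a cover with $m$ members, let $V$ be one of them and $U$ the union of the others. Then $U$ and $U\cap V$ have such covers with fewer members, and we conclude by induction on $m$.
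\end{proof}

\subsection{From a parametrix to a codifferential}

The first step below is McCoy's lemma from the theory of regular rings \cite{BM}. The second is a version of the normalization of Lambe and Stasheff \cite{LS}.

\begin{prop}
A parametrix $k$ on $L$ gives rise to a codifferential.
\end{prop}

\begin{proof}
The map $f=d-dkd$ has finite rank. Choose homogeneous $x_{j}$ so that the $fx_{j}$ are a basis of its image, and homogeneous $y_{j}\in E'(L)$ dual to this basis under integration. Then $gz=\sum_{j}(\int z\wedge y_{j})\,x_{j}$ is transposable of degree $-1$, and $fgf=f$. Replacing $k$ by $k+(1-kd)g(1-dk)$, we obtain $dkd=d$.

A transposable map on $E(L)$ and its transpose have closed graphs, so both are continuous in the $C^{\infty}$ topology. We may therefore average over $\tb$, and assume that $k$ commutes with $\tb$. Replacing $k$ by $kdk$, we also have $kdk=k$. Now $\delta=(1-dk)k$ is transposable and commutes with $\tb$. Since $k(1-dk)=0$ and $d\delta=dk$, it satisfies
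\begin{equation}\label{eq:delta}
\delta^{2}=0,\qquad d\delta d=d,\qquad \delta d\delta=\delta .
\end{equation}

This defines $\delta$ on $E(L)=\Omega^{\bullet,0}$. Define it on $E'(L)=\Omega^{\bullet,1}$ by
\[
\int\delta x\wedge y=(-1)^{\cd x}\int x\wedge\delta y,\qquad x\in\Omega^{\bullet,0},\;y\in\Omega^{\bullet,1} .
\]
It commutes with $\tb$ because the pairing is invariant. By Stokes' theorem, $d\delta$ and $\delta d$ are each other's transposes, so (\ref{eq:delta}) holds on all of $\Omega$. This proves property (a) of Definition \ref{def:codifferential}. By (\ref{eq:delta}), $d\delta$ and $\delta d$ are idempotents whose product in either order is zero. Their images are $d\Omega$ and $\delta\Omega$, and their kernels are $\ker\delta$ and $\ker d$. This proves (b).
\end{proof}

\end{document}
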